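\documentclass[11pt,a4paper]{article}
\usepackage[DIV=12]{typearea}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Scale-free unique continuation for Schr\"odinger operators\\ via heat flow and a sum of Gaussians}
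\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the scale-free unique continuation principle of Naki\'c, T\"aufer, Tautenhahn and Veseli\'c for spectral subspaces of Schr\"odinger operators on cubes. The dependence on the radius of the balls, the potential and the energy is the same as in their theorem. The proof rests on a single parabolic frequency function, whose weight is the sum of the Gaussians centred at all the balls. It needs no Carleman estimate, no extra space dimension and no cutoff function. It also gives an explicit dimensional constant, of the optimal order $d\log d$.
\end{abstract}

\tableofcontents

\section{Introduction}

We give a new proof of the \emph{scale-free unique continuation principle} of Naki\'c, T\"aufer, Tautenhahn and Veseli\'c \cite{NTTV18}. It concerns linear combinations of eigenfunctions of $-\Delta+V$ on a cube of side $L$, with eigenvalues at most $b$. If one places a ball of radius $\delta$ in each unit cell, then these balls carry at least the fraction
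\[
 \delta^{N(d)(1+\norm{V}_\infty^{2/3}+\sqrt b)}
\]
of the squared $L^2$-norm of any such function, however large $L$ is.

Estimates of this kind are used for eigenvalue lifting and Wegner bounds for random operators, and for bounds on the control cost of the heat equation. The periodic case was settled by Floquet theory in \cite{CHK03}. Without periodicity, and starting from the Carleman estimate of Bourgain and Kenig \cite{BK05}, Rojas-Molina and Veseli\'c \cite{RV13} treated single eigenfunctions and Klein \cite{Kle13} treated short energy intervals. The proof in \cite{NTTV18} for all energies below $b$ follows the strategy of \cite{LR95,JL99}. It adds a space dimension, imports an interior and a boundary Carleman estimate, turns each into an interpolation inequality by means of cutoff functions, and joins the two by a covering argument. The extensions to unbounded domains \cite{NTTV20} and to singular potentials \cite{DRST} keep this scheme.

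Our proof lets the function evolve under $\partial_tu=(-\Delta+V)u$, which is harmless on a spectral subspace, and follows the single quantity
\[
 h(t)=\int \abs{u(t,x)}^2\sum_{z}\e^{-\abs{x-z}^2/(4t)}\dd x ,
\]
where $z$ runs over the centres of all the balls. For small $t$ the weight sees only the balls. At a later time $T$ it is bounded above and below on the whole domain, uniformly in $L$. The two times are linked by the fact that $\ln h$ is almost convex as a function of $\ln t$. The losses in the exponent are of order $1/T$ from the weight, $Tb$ from the growth of $u$, and $T\norm{V}_\infty+T^2\norm{V}_\infty^2$ from the defect of convexity. The choice $1/T=1+\norm{V}_\infty^{2/3}+\sqrt b$ balances them.

For one Gaussian, the convexity is Poon's monotonicity of the parabolic frequency \cite{Poo96}. The computation behind it goes back to Agmon and Nirenberg \cite{AN67} and to Bardos and Tartar \cite{BT73}. What we add is the observation that, applied to all centres at once, it yields the full theorem with no localization. Remark~\ref{rem:previous} describes the closest earlier work.

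The theorem is stated in \S\ref{s:results} and proved in \S\ref{s:proof}. Besides calculus, the proof uses only the spectral theorem and the smoothness of eigenfunctions for smooth potentials.

\section{Results}\label{s:results}

We keep the notation of \cite{NTTV18}. Thus $d\in\NN$, $\Lambda_L=(-L/2,L/2)^d$, and $B(x,r)$ is the open Euclidean ball. The Laplacian $\Delta_L$ on $L^2(\Lambda_L)$ carries Dirichlet, Neumann or periodic boundary conditions. Given a bounded measurable $V\colon\RR^d\to\RR$, we put $V_L=V|_{\Lambda_L}$ and $H_L=-\Delta_L+V_L$.

\begin{definition}
For $G,\delta>0$, a family of points $(z_j)_{j\in(G\ZZ)^d}$ is called \emph{$(G,\delta)$-equidistributed} if each ball $B(z_j,\delta)$ lies in the cell $\Lambda_G+j$. In this case we write
\[
 W_\delta(L)=\Lambda_L\cap\bigcup_{j\in(G\ZZ)^d}B(z_j,\delta),\qquad L\in G\NN .
\]
\end{definition}

The following is the main theorem of \cite{NTTV18}, with a specific value of $N$.

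\begin{theorem}\label{thm:main}
Put $N=44\,d\,(10+\log_2d)$. Let $\delta\in(0,1/2)$, $L\in\NN$ and $b\ge0$, let $(z_j)$ be $(1,\delta)$-equidistributed, and let $V\colon\RR^d\to\RR$ be bounded and measurable. Then every $\phi\in\Ran\chi_{(-\infty,b]}(H_L)$ satisfies
\begin{equation}\label{eq:main}
 \norm{\phi}_{L^2(W_\delta(L))}^2\ge\delta^{N(1+\norm{V}_\infty^{2/3}+\sqrt b)}\,\norm{\phi}_{L^2(\Lambda_L)}^2 .
\end{equation}
\end{theorem}

As in \cite{NTTV18}, a change of scale gives the form needed in applications.

\begin{corollary}\label{cor:scaled}
Let $G,a>0$, $\delta\in(0,G/2)$ and $L\in G\NN$, let $(z_j)$ be $(G,\delta)$-equidistributed, and let $N$, $V$ and $b$ be as above. Then every $\phi\in\Ran\chi_{(-\infty,b]}(-a\Delta_L+V_L)$ satisfies
\[
 \norm{\phi}_{L^2(W_\delta(L))}^2\ge(\delta/G)^{N(1+G^{4/3}(\norm{V}_\infty/a)^{2/3}+G\sqrt{b/a})}\,\norm{\phi}_{L^2(\Lambda_L)}^2 .
\]
\end{corollary}

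\begin{remark}[Dependence on the dimension]
The order $d\log d$ of $N$ cannot be lowered. Take $L=1$, Neumann boundary conditions, $V=0$, $b=0$ and $\phi=1$. The unit ball has volume at most $(2\pi\e/d)^{d/2}$. Letting $\delta\to1/2$ in \eqref{eq:main} therefore forces $N\ge\frac d2\log_2\frac{2d}{\pi\e}$.
\end{remark}

\begin{remark}[Previous results]\label{rem:previous}
Escauriaza, Fern\'andez and Vessella \cite{EFV06} derived doubling estimates from Poon's frequency. Camliyurt and Kukavica \cite{CK18} used it in similarity variables, for periodic solutions, to bound the order of vanishing at a point; the power $2/3$ of the potential appears there already.

Bardos and Phung \cite{BP17} and Phung \cite{Phu18} obtained spectral inequalities from the logarithmic convexity of a Gaussian-weighted norm. In \cite[Theorem~1.1]{Phu18}, for the Dirichlet Laplacian on a convex domain and one ball of radius $\delta$, the constant has the form $\exp(C_\varepsilon\delta^{-\varepsilon}\sqrt b)$, where $C_\varepsilon$ depends on the size of the domain. From these papers we take the comparison of three times and the absorption of the Gaussian tail. The link between spectral inequalities and estimates for the heat flow at one time is also found in \cite{AEWZ14}.

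Duan, Wang and Zhang \cite{DWZ20} proved observability of the heat equation with bounded potential from equidistributed balls in $\RR^d$, using a localized frequency function for each ball. Localized frequencies also give the small-ball estimates in \cite{WZ26}. Weights other than a single heat kernel occur in Hamilton's monotonicity formulas \cite{Ham93}, and Buffe and Phung \cite{BuP} combine finitely many weights in one frequency function on a bounded domain. We know of no earlier derivation of \eqref{eq:main} by the frequency method.
\end{remark}

\section{Proof of scale-free unique continuation principle}\label{s:proof}

We work on the torus $\TT=\RR^d/(2L\ZZ)^d$ and regard functions on $\TT$ as periodic functions on $\RR^d$. By a \emph{set of centres} we mean a set $Z=Z_0+(2L\ZZ)^d$, where $Z_0\subset[0,2L)^d$ is finite and nonempty. With it we associate the weight and the set
\[
 \rho_t(x)=\sum_{z\in Z}\e^{-\abs{x-z}^2/(4t)}\quad(t>0),
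 \qquad
 S_\delta=\{x\in\TT:\dist(x,Z)<\delta\}.
\]

\subsection{Doubling inequality}

The point of the next proposition is that its constant depends neither on $L$ nor on $Z$.

\begin{proposition}\label{prop:doubling}
Let $Z$ be a set of centres and $v\ge0$. Let $u\in C^\infty((0,\infty)\times\TT)$ satisfy $\abs{\partial_tu+\Delta u}\le v\abs{u}$ and $u(t,\cdot)\not\equiv0$ for every $t$. Put $h(t)=\int_\TT\abs{u(t,x)}^2\rho_t(x)\dd x$. Then
\[
 \frac{h(t)}{h(t/2)}\le2^{\,4Tv+T^2v^2/2}\,\frac{h(T)}{h(T/2)}\qquad\text{for }0<t\le T .
\]
\end{proposition}

\begin{proof}
For functions on $Z_0\times\RR^d$ we use the scalar product
\[
 \langle f,g\rangle=\sum_{z\in Z_0}\int_{\RR^d}f(z,y)\overline{g(z,y)}\,\e^{-\abs{y}^2/4}\dd y
\]
and its norm $\norm{\cdot}$. Define $w=w(t)$ by $w(t)(z,y)=u(t,z+\sqrt t\,y)$. By periodicity,
\begin{equation}\label{eq:unfold}
 h(t)=\sum_{z\in Z_0}\int_{\RR^d}\abs{u(t,x)}^2\e^{-\abs{x-z}^2/(4t)}\dd x=t^{d/2}\norm{w(t)}^2>0 .
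\end{equation}
All derivatives of $w$ grow at most polynomially in $y$, locally uniformly in $t$. We may therefore differentiate under the integral sign and integrate by parts. In particular, the Ornstein--Uhlenbeck operator
\[
 A=-\Delta_y+\tfrac12\,y\cdot\nabla_y=-\e^{\abs{y}^2/4}\operatorname{div}_y\e^{-\abs{y}^2/4}\,\nabla_y
\]
is symmetric on the functions that occur. The chain rule gives
\begin{equation}\label{eq:evolution}
 t\,w'=Aw+f,\qquad f(z,y)=t\,(\partial_tu+\Delta u)(t,z+\sqrt t\,y),\qquad\norm{f}\le tv\norm{w} .
\end{equation}

Consider the frequency $\nu(t)=\langle Aw,w\rangle/\norm{w}^2\in\RR$. The vector $r=Aw-\nu w$ is orthogonal to $w$, so that $\langle r,Aw\rangle=\norm{r}^2$. By the symmetry of $A$ and \eqref{eq:evolution},
\[
 t\,\nu'=\frac{2\Re\langle r,t\,w'\rangle}{\norm{w}^2}
 =\frac{2\norm{r}^2+2\Re\langle r,f\rangle}{\norm{w}^2}
 \ge-\frac{\norm{f}^2}{2\norm{w}^2}\ge-\frac{t^2v^2}{2}.
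\]
Hence $\nu(t)\le\nu(s)+T^2v^2/4$ for $0<t\le s\le T$.

Next put $m(t)=t\,h'(t)/h(t)$. From \eqref{eq:unfold} and \eqref{eq:evolution} we get
\[
 m=\frac d2+2\nu+\frac{2\Re\langle f,w\rangle}{\norm{w}^2},
\]
and on $(0,T]$ the last term has modulus at most $2Tv$. Consequently
\begin{equation}\label{eq:monotone}
 m(t)\le m(s)+4Tv+T^2v^2/2\qquad\text{for }0<t\le s\le T .
\end{equation}
Since $\ln h(t)-\ln h(t/2)=\int_{1/2}^1m(\theta t)\dd\theta/\theta$, the claim follows by integrating \eqref{eq:monotone} for the pair of times $\theta t\le\theta T$.
\end{proof}

\subsection{Extension to a torus}

Two routine steps reduce the theorem to smooth potentials on $\TT$. The first is the usual extension by reflection, which is also used in \cite{RV13,NTTV18}.

\begin{lemma}\label{lem:extension}
In the situation of Theorem~\ref{thm:main} there are a real $\tilde V\in L^\infty(\TT)$ with $\norm{\tilde V}_\infty\le\norm{V}_\infty$, a function $\tilde\phi\in\Ran\chi_{(-\infty,b]}(-\Delta_\TT+\tilde V)$ and a set of centres $Z$ such that
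\begin{enumerate}[(i)]
 \item there are pairwise disjoint unit cubes $Q_z$, $z\in Z$, with $z\in Q_z$;
 \item $\dist(x,Z)\le2\sqrt d$ for all $x\in\RR^d$;
 \item $\norm{\tilde\phi}_{L^2(\TT)}=\norm{\phi}_{L^2(\Lambda_L)}$ and $\norm{\tilde\phi}_{L^2(S_\delta)}\le\norm{\phi}_{L^2(W_\delta(L))}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We map each tile $\Lambda_L+Lk$, $k\in\ZZ^d$, isometrically onto $\Lambda_L$. For periodic boundary conditions we use $p(x)=x-Lk$, and otherwise $p(x)_i=(-1)^{k_i}(x_i-Lk_i)$. On this tile we set $\tilde V=V\circ p$ and $\mathcal E\psi=2^{-d/2}\sigma_k\,\psi\circ p$. Here $\sigma_k=(-1)^{k_1+\dots+k_d}$ in the Dirichlet case and $\sigma_k=1$ in the other two cases.

The map $\mathcal E\colon L^2(\Lambda_L)\to L^2(\TT)$ is an isometry. It takes the standard eigenbasis of $\Delta_L$ (products of sines, of cosines, or of exponentials) to eigenfunctions of $\Delta_\TT$ with the same eigenvalues. Hence $\Delta_\TT\mathcal E=\mathcal E\Delta_L$ on the domain of $\Delta_L$. Since also $\tilde V\mathcal E=\mathcal EV_L$, it takes eigenfunctions of $H_L$ to eigenfunctions of $-\Delta_\TT+\tilde V$ with the same eigenvalues. Thus $\tilde\phi=\mathcal E\phi$ lies in the stated spectral subspace.

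Let $J=\{j\in\ZZ^d:\Lambda_1+j\subset\Lambda_L\}$ and $Z=p^{-1}(\{z_j:j\in J\})$. The copies of the cells $\Lambda_1+j$, $j\in J$, in the various tiles give (i). These cells tile $\Lambda_L$ if $L$ is odd and $\Lambda_{L-1}$ if $L$ is even. In both cases each point of $\overline{\Lambda_L}$ is within distance $\frac32\sqrt d$ of some $z_j$ with $j\in J$, which gives (ii). Finally, $S_\delta$ consists of $2^d$ copies of $\bigcup_{j\in J}B(z_j,\delta)\subset W_\delta(L)$, which gives (iii).
\end{proof}

\begin{lemma}\label{lem:smooth}
Let $V\in L^\infty(\TT)$ be real, $\phi\in\Ran\chi_{(-\infty,b]}(-\Delta_\TT+V)$ and $b'>b$. Then there are real $V_l\in C^\infty(\TT)$ with $\norm{V_l}_\infty\le\norm{V}_\infty$ such that the projectors $P_l=\chi_{(-\infty,b']}(-\Delta_\TT+V_l)$ satisfy $P_l\phi\to\phi$ in $L^2(\TT)$ as $l\to\infty$.
\end{lemma}

\begin{proof}
Take mollifications $V_l$ of $V$ that converge almost everywhere. By linearity we may assume that $\phi$ is an eigenfunction with eigenvalue $E\le b$. The spectral theorem and dominated convergence then give
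\[
 (b'-b)\norm{\phi-P_l\phi}_{L^2(\TT)}\le\norm{(-\Delta_\TT+V_l-E)\phi}_{L^2(\TT)}=\norm{(V_l-V)\phi}_{L^2(\TT)}\to0 .\qedhere
\]
\end{proof}

\subsection{Bounds on the weight}

\begin{lemma}\label{lem:weight}
Let $Z$ satisfy (i) and (ii) of Lemma~\ref{lem:extension}. Then, for $0<t\le1$ and all $x$,
\[
 \e^{-d/t}\le\rho_t(x)\le\e^{3d}\,\e^{-\dist(x,Z)^2/(8t)} .
\]
\end{lemma}

\begin{proof}
For the lower bound keep only the nearest centre and use (ii). For the upper bound, splitting each exponent into two halves gives $\rho_t(x)\le\e^{-\dist(x,Z)^2/(8t)}\rho_2(x)$. If $y\in Q_z$, then $\abs{x-y}^2\le2\abs{x-z}^2+2d$. So (i) yields
\[
 \rho_2(x)\le\e^{d/8}\sum_{z\in Z}\int_{Q_z}\e^{-\abs{x-y}^2/16}\dd y\le\e^{d/8}(16\pi)^{d/2}\le\e^{3d}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:scaled}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $v=\norm{V}_\infty$ and $K=1+v^{2/3}+\sqrt b$. By Lemma~\ref{lem:extension} it suffices to prove
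\begin{equation}\label{eq:torus}
 \norm{\phi}_{L^2(S_\delta)}^2\ge\delta^{NK}\norm{\phi}_{L^2(\TT)}^2
 \qquad\text{for }\phi\in\Ran\chi_{(-\infty,b]}(-\Delta_\TT+\tilde V),
\end{equation}
where $\tilde V$ is real, $\norm{\tilde V}_\infty\le v$, and $Z$ satisfies (i) and (ii). We may assume that $\tilde V$ is smooth. Indeed, the general case then follows by applying \eqref{eq:torus}, with $b'$ in place of $b$, to the functions $P_l\phi$ of Lemma~\ref{lem:smooth}, and letting first $l\to\infty$ and then $b'\downarrow b$.

Normalize $\norm{\phi}_{L^2(\TT)}=1$ and write $\phi=\sum_k\alpha_k\phi_k$, a finite sum of smooth orthonormal eigenfunctions with eigenvalues $E_k\in[-v,b]$. Set
\[
 T=\frac1K,\qquad n=\Bigl\lceil2\log_2\frac{120\,d}{\delta^2}\Bigr\rceil,\qquad\tau=2^{-n}T,\qquad
 u(t)=\sum_k\e^{(t-\tau)E_k}\alpha_k\phi_k .
\]
Then $u(\tau)=\phi$ and $\partial_tu+\Delta u=\tilde Vu$, so Proposition~\ref{prop:doubling} applies to $h(t)=\int_\TT\abs{u(t)}^2\rho_t$. We bound $h(\tau)$ from both sides.

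\emph{Lower bound.} Since $\abs{E_k}\le K^2$, we have $\e^{-2K}\le\norm{u(t)}_{L^2(\TT)}^2\le\e^{2K}$ for $0<t\le T$. With Lemma~\ref{lem:weight} and $d,K\ge1$ this gives
\[
 \e^{-3dK}\le h(T)\le\e^{5dK},\qquad h(T/2)\ge\e^{-4dK}.
\]
From $v\le K^{3/2}$ we get $Tv\le K$ and $T^2v^2\le K$, so the constant in Proposition~\ref{prop:doubling} is at most $2^{9K/2}\le\e^{4dK}$. Therefore $h(t)\le\e^{13dK}h(t/2)$ for all $t\in(0,T]$. Using this $n$ times, we find
\begin{equation}\label{eq:lower}
 h(\tau)\ge\e^{-13ndK}h(T)\ge\e^{-(13n+3)dK}.
\end{equation}

\emph{Upper bound.} We split $\TT$ into $S_\delta$ and its complement. Lemma~\ref{lem:weight} and $u(\tau)=\phi$ give
\begin{equation}\label{eq:upper}
 h(\tau)\le\e^{3d}\Bigl(\norm{\phi}_{L^2(S_\delta)}^2+\e^{-2^n\delta^2K/8}\Bigr).
\end{equation}

\emph{Conclusion.} We have $n\ge6$, hence $2^{n/2}\ge n$ and $13n+6\le14n$. The choice of $n$ also gives $2^{n/2}\ge120\,d/\delta^2$, so that $2^n\delta^2/8\ge15nd$. Now \eqref{eq:lower} and \eqref{eq:upper} imply
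\[
 \norm{\phi}_{L^2(S_\delta)}^2\ge\e^{-14ndK}-\e^{-15ndK}\ge\e^{-15ndK}.
\]
Finally, since $\log_2(1/\delta)\ge1$,
\[
 n\le15+2\log_2d+4\log_2(1/\delta)\le2\,(10+\log_2d)\log_2(1/\delta).
\]
As $30/\ln2<44$, we obtain $15nd\le N\ln(1/\delta)$. This proves \eqref{eq:torus}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:scaled}]
The function $\phi(G\,\cdot)$ on $\Lambda_{L/G}$ lies in the spectral subspace of the operator $-\Delta_{L/G}+G^2a^{-1}V(G\,\cdot)$ for energies up to $G^2b/a$. The points $z_j/G$ are $(1,\delta/G)$-equidistributed. Apply Theorem~\ref{thm:main} and change variables back.
\end{proof}

\end{document}
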